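\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Invariant volume forms and Poisson structures\\ for QRT maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alonso and Suris found an invariant volume form for the 3D QRT maps, which are defined by two pencils of quadrics in $\bbP^3$. We extend the maps and the volume form to two pencils in $\bbP^n$, for every $n\ge3$. For $n\ge4$ and generic pencils, the maps act by shifts on abelian varieties of dimension $n-2$. We prove that they are Liouville integrable if and only if the eigenvalues of the pair of quadrics solve one Abel differential equation. This condition always holds in $\bbP^4$, and generically fails in $\bbP^n$ for $n\ge5$.
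\end{abstract}

\section{Introduction}

QRT maps \cite{QRT,D} are birational maps of the plane that preserve an area form and every curve of a pencil of biquadratics. Alonso, Suris and Wei \cite{ASW} carried the construction over to two pencils of quadrics in $\bbP^3$. Alonso and Suris \cite{AS} then proved that the resulting 3D QRT maps preserve a volume form, whose density is a product of two quadrics, one from each pencil.

In dimension three, this settles the question of integrability. A volume form and an integral produce an invariant Poisson structure \cite{BHQ}, so that volume preservation and Liouville integrability come together. In higher dimensions, both properties need a separate proof, and they turn out to behave differently.

We associate with two pencils of quadrics in $\bbP^n$ a birational map $F$ of a variety of dimension $2n-3$. For $n=3$, its square is the 3D QRT map. Restricting $F$ to one quadric gives a map in dimension $2n-4$, so that every dimension $\ge2$ is covered. Theorem \ref{th volume} gives an explicit invariant volume form for all $n$, and contains the theorem of \cite{AS} as the case $n=3$. Theorem \ref{th Poisson} gives a necessary and sufficient condition for $F$ to preserve a Poisson structure of maximal rank. It yields a new family of Liouville integrable maps in dimension five. It also shows that, in dimension four and in every dimension $\ge6$, the generic map is volume preserving and linearizes on abelian varieties, but is not Liouville integrable.

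Other multidimensional versions of QRT maps are known. Those of Tsuda \cite{T} use one pencil of hypersurfaces in $(\bbP^1)^N$ and are in general not Liouville integrable; see \cite{DSW} for integrable special cases. Those of Nagao and Yamada \cite{NY} act on divisors on hyperelliptic curves. Neither construction starts from two pencils of quadrics.

Several of our tools are borrowed. For fixed values of the pencil parameters, $F$ is a light-like billiard. Such billiards in quadrics of pseudo-Euclidean spaces are integrable \cite{KT,DR,JJ}, and closely related billiards in spaces of constant curvature were integrated in \cite{V}. Our linearization follows the method of Moser and Mumford \cite{Mo,Mu}, and shifts of the same type appear in \cite{KV,H}. The obstruction in Theorem \ref{th Poisson} is a version of the cubic condition of Donagi and Markman \cite{DM}, for a family of abelian varieties together with a section. The construction of symplectic forms from a differential on the spectral curve is also familiar, see \cite{KP}. The contribution of this paper is the extension of the QRT construction, its volume form, and the explicit solution of that condition.

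Section \ref{sect 3D} recalls the 3D maps, and section \ref{sect nD} defines their extension. Section \ref{sect spectral} introduces the coordinates in which the dynamics is linear. The two theorems are stated in section \ref{sect main} and proved in sections \ref{sect proof 1} and \ref{sect proof 2}. The second proof uses a statement on periods (Proposition \ref{prop periods}), which is established in section \ref{sect proof periods}, after the examples of section \ref{sect examples}. Section \ref{sect conclusions} lists open questions, and the Appendix treats the density of orbits.

\section{3D QRT maps}
\label{sect 3D}

We set up the notation in $\bbP^n$, $n\ge3$. Let $\cQ_\lambda$ and $\cP_\mu$ be two pencils of quadrics, given by the quadratic forms
$$
Q_\lambda=Q_0-\lambda Q_\infty=X^{\rm T}M_\lambda X,\qquad
P_\mu=P_0-\mu P_\infty=X^{\rm T}N_\mu X,
$$
with symmetric matrices $M_\lambda$, $N_\mu$. Assume that $\Delta(\lambda)=\det M_\lambda\not\equiv0$. A generic point $X$ lies on one member of each pencil, with the parameters $\lambda=Q_0(X)/Q_\infty(X)$ and $\mu=P_0(X)/P_\infty(X)$.

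For $n=3$, two lines $\ell_1(X)$, $\ell_2(X)$ of $\cQ_\lambda$ pass through $X$. The line $\ell_k(X)$ meets $\cP_\mu$ in $X$ and in one more point, called $i_k(X)$. The 3D QRT map is $f=i_1\circ i_2$. It is in general two-valued, because the labelling of the two lines depends on a choice of $\sqrt{\Delta(\lambda)}$. The theorem of \cite{AS} states that, in the chart $X=(x_1,x_2,x_3,1)$, the map $f$ preserves
\begin{equation}\label{AS form}
\frac{dx_1\wedge dx_2\wedge dx_3}{Q_\infty(X)P_\infty(X)}.
\end{equation}

\section{QRT maps for two pencils in $\bbP^n$}
\label{sect nD}

For $n\ge4$, infinitely many lines of $\cQ_\lambda$ pass through $X$. We therefore include the line in the phase space:
$$
\cX=\big\{(X,\ell):\ X\in\bbP^n\ \text{generic},\ \ \ell\ \text{a line},\ \ X\in\ell\subset\cQ_{\lambda(X)}\big\}.
$$
We consider $\cX$ up to birational equivalence. It has dimension $2n-3$ and is irreducible for $n\ge4$. Its subvariety $\lambda=\lambda_0$ is denoted by $\cX_{\lambda_0}$. Put
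$$
\la Y,Z\ra=Y^{\rm T}M_\lambda Z,\qquad A=M_\lambda^{-1}N_\mu .
$$
The operator $A$ is self-adjoint, and $P_\mu(Y)=\la AY,Y\ra$. If $\ell$ is spanned by $X$ and $V$, then
\begin{equation}\label{constraints}
\la X,X\ra=\la AX,X\ra=\la X,V\ra=\la V,V\ra=0 .
\end{equation}
We write $J=\la AX,V\ra$ and $K=\la AX,AX\ra$, and define two involutions.
\begin{itemize}
\item The \emph{slide} $\sigma$ keeps $\ell$ and moves $X$ to the other point $X'$ of $\ell\cap\cP_\mu$.
\item The \emph{reflection} $\tau$ keeps $X$ and reflects $\ell$ in the tangent hyperplane of $\cP_\mu$, with respect to the conformal structure of $\cQ_\lambda$.
\end{itemize}
In formulas,
\begin{equation}\label{involutions}
\sigma:\ (X,V)\mapsto\Big(X-\frac{2J}{P_\mu(V)}V,\,-V\Big),\qquad
\tau:\ (X,V)\mapsto\Big(X,\,-V+\frac{2J}{K}AX\Big).
\end{equation}
Both maps preserve \eqref{constraints} and $J$. For them to be defined on $\cX$, we assume throughout that $K\not\equiv0$ and that a generic $X'$ is not a base point of either pencil. Then $J$ does not vanish identically on any component of $\cX$. Indeed, $AX$ is a non-isotropic vector of $X^\perp/X$, so its orthogonal hyperplane contains no component of the isotropic cone.

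The \emph{QRT map} of the two pencils is
$$
F=\tau\circ\sigma:\ \cX\dashrightarrow\cX .
$$
It is birational and has the integrals $\lambda$ and $\mu$. For $n=3$, the map $\tau$ exchanges $\ell_1(X)$ and $\ell_2(X)$, so that
$$
F^2\big(X,\ell_2(X)\big)=\big(f(X),\ell_2(f(X))\big).
$$

\section{Spectral coordinates}
\label{sect spectral}

In this section $n\ge4$ and $g=n-2$. Call the pair of pencils \emph{regular} if the pencils are distinct and
$$
a(t)=\det(t-A)=\prod_{i=1}^{g+3}(t-a_i)
$$
has simple roots for generic $(\lambda,\mu)$. Call $\lambda_0$ \emph{regular} if $\cQ_{\lambda_0}$ is non-degenerate, is not in the second pencil, and $a(t)$ has simple roots for $\lambda=\lambda_0$ and generic $\mu$. Everything below applies to $\cX$ for a regular pair, and to $\cX_{\lambda_0}$ for a regular $\lambda_0$.

The assumptions of section \ref{sect nD} are then automatic. The generic intersection $\cQ_\lambda\cap\cP_\mu$ is smooth and irreducible, the quadrics containing it are spanned by $Q_\lambda$ and $P_\mu$, and this span contains none of $K$, $Q_\infty$, $P_\infty$.

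Normalize $V$ by $J=1$. Let $G(Y,Z)=a(t)\la(t-A)^{-1}Y,Z\ra$, and put
$$
U=G(X,X),\qquad S=G(X,V),\qquad W=G(V,V).
$$
These are polynomials in $t$. Expanding at $t=\infty$ and using \eqref{constraints}, we get
$$
U=Kt^g+\dots,\qquad S=t^{g+1}+\dots,\qquad W=P_\mu(V)\,t^{g+1}+\dots
$$
In an orthonormal eigenbasis of $A$,
\begin{equation}\label{residues}
U(a_i)=a'(a_i)X_i^2,\qquad S(a_i)=a'(a_i)X_iV_i,\qquad W(a_i)=a'(a_i)V_i^2 .
\end{equation}
Hence
\begin{equation}\label{def c}
S^2-UW=a(t)\,c(t),\qquad c(t)=\prod_{j=1}^{g-1}(t-c_j),
\end{equation}
with a monic polynomial $c$. The \emph{spectral curve} is $\Gamma:\ w^2=a(t)c(t)$. It has two points $\infty_\pm$ at which $w\sim\pm t^{g+1}$. The equations $U(t)=0$, $w=S(t)$ define a divisor $\cD=p_1+\dots+p_g$ on $\Gamma$. Both $c$ and $\cD$ depend only on $(X,\ell)$, since they are unchanged under $(X,V)\mapsto(\kappa X,\kappa^{-1}V+\beta X)$.

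Let $\cU$ be the space of polynomials of degree $<g$. For $u\in\cU$ and a relative cycle $\gamma\in H_1(\Gamma,\{\infty_\pm\};\bbZ)$, set
$$
z_u=\sum_{m=1}^g\int_{\infty_-}^{p_m}\frac{u\,dt}{w},\qquad
\pi_u(\gamma)=\int_\gamma\frac{u\,dt}{w}.
$$
We regard $z$ and $\pi(\gamma)$ as vectors in $\cU^*\simeq\bbC^g$.

\begin{proposition}\label{prop lin}
The functions $\lambda$, $\mu$ and the $n-3$ non-leading coefficients of $c$ are independent integrals of $F$. Their generic level set is birational to the abelian variety $\bbC^g/\pi(\Lambda)$, where $\Lambda\subset H_1(\Gamma,\bbZ)$ has index $2^n$. On it, $F$ is the shift $z\mapsto z+\pi(\gamma_0)$, where $\gamma_0$ is a path from $\infty_-$ to $\infty_+$.
\end{proposition}

\begin{proof}
\emph{Reconstruction.} Fix $(\lambda,\mu)$, a generic $c$ and a generic $\cD$. The divisor determines a monic $U$, and a monic $S$ of degree $g+1$ up to adding a constant multiple of $U$. Then \eqref{def c} gives $W$, of degree $\le g+1$. Solve \eqref{residues} for $X$ and $V$. Since
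$$
U/a=O(t^{-3}),\qquad S/a=t^{-2}+O(t^{-3}),\qquad W/a=O(t^{-2}),
$$
the partial fraction expansions give \eqref{constraints} and $J=1$. The signs of the $X_i$ are free, so $(c,\cD)$ has exactly $2^n$ preimages $(X,\ell)$. For fixed $(\lambda,\mu)$, the pairs $(X,\ell)$ form an irreducible variety of dimension $2g-1$, which is also the number of parameters in $(c,\cD)$. Thus the construction produces a generic pair, and the functions in the statement are independent.

\emph{Level sets.} By \eqref{residues}, a level set is the cover of ${\rm Sym}^g\Gamma$ defined by the square roots of
$$
\frac{U(a_i)}{U(a_1)}=\prod_m\phi_i(p_m),\qquad \phi_i=\frac{t-a_i}{t-a_1},\qquad i=2,\dots,n+1 .
$$
The divisor of $\phi_i$ is even, so the monodromy of $\sqrt{\phi_i}$ is a character $H_1(\Gamma,\bbZ)\to\{\pm1\}$. These $n$ characters are independent. Indeed, a non-trivial product of the $\phi_i$ equals, up to squares, a non-constant factor of $a(t)$, and such a factor is not a square on $\Gamma$ because $\deg c\ge1$. Let $\Lambda$ be the common kernel of the characters. Our cover is then the pull-back of $\bbC^g/\pi(\Lambda)\to{\rm Jac}\,\Gamma$ under the birational Abel map.

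\emph{The slide.} Choose $V=X'$, so that $P_\mu(V)=0$ and $\deg W=g$. Then $\sigma$ exchanges $X$ with $V$ and $U$ with $W$. It preserves $c$ and sends $\cD$ to $\cD'=\{W=0,\ w=S\}$. From $(w-S)(w+S)=-UW$ we read off the divisor of $w-S$, and obtain
$$
\cD+\cD'\sim(g-1)\infty_++(g+1)\infty_- .
$$

\emph{The reflection.} For $Y=X,V,AX$ we have $\la X,Y\ra=0$, and therefore $G(AX,Y)=tG(X,Y)$. So $\tau$ acts by
$$
(U,S,W)\mapsto(U,\,-S+\theta U,\,W-2\theta S+\theta^2U),\qquad\theta=2t/K.
$$
It preserves $c$ and applies the hyperelliptic involution to the divisor. Thus $F$ sends $\cD$ to a divisor equivalent to
$$
g(\infty_++\infty_-)-\cD'\sim\cD+\infty_+-\infty_- .
$$
Any lift of this shift to $\bbC^g/\pi(\Lambda)$ has the stated form.
\end{proof}

The construction works in families. Let $B$ be a small polydisc with coordinates $b=(\lambda,\mu,c_1,\dots,c_{g-1})$ around a generic point; for $\cX_{\lambda_0}$, omit $\lambda$. The part of the phase space over $B$ is bimeromorphic to the family of compact tori
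$$
\cT_B=(B\times\bbC^g)/\pi(\Lambda),
$$
on which $F$ is biholomorphic. The following fact is proved in the Appendix.

\begin{proposition}\label{prop dense}
Fix all coordinates of $b\in B$ except $c_1$. For all but countably many values of $c_1$, every orbit of $F$ in the torus over $b$ is Zariski dense in that torus.
\end{proposition}

\section{Main theorems}
\label{sect main}

In an affine chart, write $X=(x_1,\dots,x_n,1)$ and $V=(v_1,\dots,v_n,0)$, with the normalization $J=1$. Let $D$ be the minor formed by the first three rows of the matrix with columns $M_\lambda X$, $M_\lambda V$, $N_\mu X$. These columns are independent, by \eqref{constraints} and $J=1$, and all three annihilate $X$. So we can number $x_1,\dots,x_n$ in such a way that $D\not\equiv0$.

\begin{theorem}\label{th volume}
For every $n\ge3$, the QRT map $F$ preserves the volume form
\begin{equation}\label{omega}
\omega=\frac{dx_1\wedge\dots\wedge dx_n\wedge dv_4\wedge\dots\wedge dv_n}{Q_\infty(X)\,P_\infty(X)\,D}.
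\end{equation}
More precisely, $\sigma^*\omega=\tau^*\omega=(-1)^n\omega$.
\end{theorem}

No regularity of the pencils is needed here. Dividing by $d\lambda$ gives an invariant volume form on a generic $\cX_{\lambda_0}$. For a regular pair and $n\ge4$, Proposition \ref{prop dense} shows that every invariant rational volume form is $\omega$ times a rational function of $\lambda$, $\mu$ and the coefficients of $c$.

Let us recover \eqref{AS form} for $n=3$. Define $Y$ by $M_\lambda Y=(0,0,0,1)^{\rm T}$. Then $\la X,Y\ra=1$ and $D=\Delta\det(X,V,AX,Y)$. The Gram matrix of these four vectors is anti-triangular with determinant $1$, so $D^2=\Delta(\lambda)$. Hence $D$ is constant on each of the two families $\{(X,\ell_k(X)):X\in\cQ_\lambda\}$. The map $F^2$ preserves these families, so it preserves $D\omega$, which is the form \eqref{AS form}.

We turn to Poisson structures. Since generic orbits are dense in tori of dimension $n-2$, the rank required for Liouville integrability is $2n-4$. For a tangent vector $\delta$ of the $(\lambda,\mu)$-plane, let $\delta a_i$ be the derivative of the eigenvalue $a_i$ along $\delta$.

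\begin{theorem}\label{th Poisson}
Let $n\ge4$, and let the pair of pencils be regular. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For some $B$, the map $F$ preserves a meromorphic bivector field of generic rank $2n-4$ on $\cT_B$.
\item[\rm(b)] For generic $(\lambda,\mu)$, there are a vector $\delta\ne0$ and polynomials $L\neq0$ and $q$, with $\deg L\le1$ and $\deg q\le2$, such that
\begin{equation}\label{Abel}
L(a_i)\,\delta a_i+q(a_i)=0,\qquad i=1,\dots,n+1 .
\end{equation}
\item[\rm(c)] The map $F$ preserves a Poisson structure of rank $2n-4$ for which all the integrals are in involution, and which is rational after an at most quadratic extension of the field $\bbC(\lambda,\mu)$.
\end{itemize}
The same holds on $\cX_{\lambda_0}$ for a regular $\lambda_0$. There, $\delta=\partial/\partial\mu$, and the structure in {\rm(c)} is a rational symplectic form.
\end{theorem}

Condition (b) says that, along an integral curve of $\delta$ with parameter $s$, all eigenvalues solve the same Abel equation of the second kind, $L(t,s)\,dt/ds+q(t,s)=0$. The Jacobi identity is not assumed in (a). The Casimir function in (c) is a local first integral of $\delta$, and we do not claim that it is algebraic.

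For $n=3$, the system \eqref{Abel} consists of four homogeneous equations for five coefficients, so it is solvable for every $\delta$. This agrees with the known situation in dimensions two and three. Beyond that, we have:

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(i)] For every regular pair of pencils in $\bbP^4$, the five-dimensional map $F$ is Liouville integrable in the sense of {\rm(c)}.
\item[\rm(ii)] For a generic pair of pencils in $\bbP^n$, $n\ge5$, the map $F$ has no invariant meromorphic Poisson structure of rank $2n-4$.
\item[\rm(iii)] For a generic quadric $\cQ_{\lambda_0}$ and a generic pencil $\cP_\mu$ in $\bbP^n$, $n\ge4$, the map $F$ on $\cX_{\lambda_0}$ has no invariant meromorphic symplectic form.
\end{itemize}
\end{corollary}

\section{Proof of Theorem \ref{th volume}}
\label{sect proof 1}

Treat $(\lambda,\mu,x,v)$ as independent coordinates on $\bbC^{2n+2}$. In this space, an open part of $\cX$ is given by the vanishing of
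$$
\Phi_1=Q_\lambda(X),\quad\Phi_2=P_\mu(X),\quad\Phi_3=\la X,V\ra,\quad\Phi_4=\tfrac12\la V,V\ra,\quad\Phi_5=J-1 .
$$
The Jacobi matrix of these functions with respect to $(\lambda,\mu,v_1,v_2,v_3)$ is block triangular, with determinant $Q_\infty P_\infty D$. So, up to a fixed sign, $\omega$ is the Gelfand--Leray form
\begin{equation}\label{Leray}
\frac{d\lambda\wedge d\mu\wedge d^nx\wedge d^nv}{d\Phi_1\wedge\dots\wedge d\Phi_5}.
\end{equation}
If a map of $\bbC^{2n+2}$ has Jacobian $j$ and transforms the vector $\Phi$ into $C\Phi$, then it multiplies \eqref{Leray} by $j/\det C$. We extend $\sigma$ and $\tau$ to such maps, keeping $\lambda$ and $\mu$ fixed.

For $\sigma$, use \eqref{involutions}:
$$
(x,v)\mapsto(x+\theta v,\,-v),\qquad\theta=-2J/P_\mu(V).
$$
For fixed $v$, the function $J$ is affine in $x$, and its derivative along $v$ is $P_\mu(V)$. So $x\mapsto x+\theta v$ has determinant $-1$, and $j=(-1)^{n+1}$. The functions $\Phi_2,\Phi_4,\Phi_5$ are preserved, while
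$$
\Phi_1\mapsto\Phi_1+2\theta\Phi_3+2\theta^2\Phi_4,\qquad\Phi_3\mapsto-\Phi_3-2\theta\Phi_4 .
$$
Thus $\det C=-1$ and $\sigma^*\omega=(-1)^n\omega$.

For $\tau$, let $Z=AX-\kappa X$, where $\kappa$ is the last component of $AX$. In our chart, $\tau$ fixes $X$ and acts by $V\mapsto-V+(2J/K)Z$. It preserves $\Phi_1$ and $\Phi_2$. Modulo these two functions,
$$
\la X,Z\ra=0,\qquad\la Z,Z\ra=\la AX,Z\ra=K .
$$
So, at points of $\cX$, the linear map of $v$ fixes $Z$ and equals $-1$ on the hyperplane $J=0$. This gives $j=(-1)^{n-1}$. Again modulo $\Phi_1$ and $\Phi_2$,
$$
\Phi_3\mapsto-\Phi_3,\qquad\Phi_4\mapsto\Phi_4+\frac{2\kappa J}{K}\Phi_3,\qquad\Phi_5\mapsto\Phi_5 .
$$
Thus $\det C=-1$ and $\tau^*\omega=(-1)^n\omega$. \qed

\medskip
{\bf Remark.} The same elimination of $\lambda,\mu$ shows that \eqref{AS form} equals $\pm\, d\lambda\wedge d\mu\wedge\eta$, where $\eta=d^3x/(d\Phi_1\wedge d\Phi_2)$ is the holomorphic differential on the curve $\cQ_\lambda\cap\cP_\mu$, when this curve is smooth. Take both pencils in the net of quadrics of \cite[Scenario 3]{AS26}. Each involution constructed there exchanges the two points of the divisors of a degree 2 pencil on this curve, and so changes the sign of $\eta$. Hence the products of two such involutions preserve \eqref{AS form}. This provides the invariant measure asked for in \cite[section 6]{AS26} for the three-dimensional maps of that paper.

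\section{Proof of Theorem \ref{th Poisson}}
\label{sect proof 2}

We treat $\cX$ and $\cX_{\lambda_0}$ together; in the second case, every $\delta$ is a multiple of $\partial/\partial\mu$. The implication (c) $\Rightarrow$ (a) is clear.

First we reformulate (b). By Lagrange interpolation, numbers $y_1,\dots,y_{g+3}$ are the values at the $a_i$ of a polynomial of degree $\le g+2-k$ if and only if
\begin{equation}\label{Lagrange}
\sum_i\frac{a_i^{\,l}\,y_i}{a'(a_i)}=0,\qquad l=0,\dots,k-1 .
\end{equation}
Define
$$
m_l=\sum_i\frac{a_i^{\,l}\,\delta a_i}{a'(a_i)},\qquad
H_\delta=\begin{pmatrix}m_0&m_1&\dots&m_{g-1}\\ m_1&m_2&\dots&m_g\end{pmatrix},
$$
and let $H_\delta$ act on the coefficient vectors of polynomials in $\cU$. Applying \eqref{Lagrange} with $k=g$ and $y_i=L(a_i)\delta a_i$, we see that
\begin{equation}\label{rank}
\text{\eqref{Abel} is solvable with $L\ne0$}\quad\Longleftrightarrow\quad{\rm rank}\,H_\delta\le1 .
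\end{equation}
The $2\times2$ minors of $H_\delta$ are quadratic forms in $\delta$ with coefficients in $\bbC(\lambda,\mu)$. So the existence of a suitable $\delta\neq0$ is a Zariski closed condition on $(\lambda,\mu)$. If it holds generically, then $\delta$, $L$, $q$ can be chosen over an at most quadratic extension of $\bbC(\lambda,\mu)$. On $\cX_{\lambda_0}$, no extension is needed.

The next statement concerns the $2g+2$ branch points $e\in\{a_i\}\cup\{c_j\}$, viewed as functions on $B$.

\begin{proposition}\label{prop periods}
Let $\xi_\alpha$ be finitely many tangent vectors at $b\in B$, and let $u_\alpha,r\in\cU$. Suppose that
$$
\sum_\alpha\xi_\alpha\big(\pi_{u_\alpha}(\gamma)\big)=\pi_r(\gamma)
$$
at $b$, for all relative cycles $\gamma$. Then there is a polynomial $p$ of degree $\le g$ such that $\sum_\alpha u_\alpha(e)\,\xi_\alpha(e)=p(e)$ for every branch point $e$.
\end{proposition}

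Let $\delta_\alpha$ be the projection of $\xi_\alpha$ to the $(\lambda,\mu)$-plane. By \eqref{Lagrange} with $k=2$, the conclusion of Proposition \ref{prop periods} implies
\begin{equation}\label{Hsum}
\sum_\alpha H_{\delta_\alpha}u_\alpha=0 .
\end{equation}

\subsection*{Proof of (a) $\Rightarrow$ (b)}

The polar set of the bivector field is an $F$-invariant proper analytic subset of $\cT_B$. By Proposition \ref{prop dense}, some torus with dense orbits is not contained in it. This torus is then disjoint from the polar set, and by compactness so are the neighbouring tori. After shrinking $B$, the bivector field is holomorphic.

Lift it to a bracket $\{\cdot,\cdot\}$ on $B\times\bbC^g$. This bracket is invariant under the maps
$$
T_\gamma:(b,z)\mapsto(b,z+\pi(\gamma)),\qquad\gamma\in\Lambda+\bbZ\gamma_0 ,
$$
and these $\gamma$ form a subgroup of finite index in the group of relative cycles. We will use the following consequence of Liouville's theorem.
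\begin{itemize}
\item[$(*)$] If $h$ is holomorphic and $h\circ T_\gamma-h$ is independent of $z$ for all these $\gamma$, then $h$ is affine in $z$, because its $z$-derivatives are periodic. Hence $h\circ T_\gamma-h=\pi_r(\gamma)$, where $r\in\cU$ depends only on $b$.
\end{itemize}
The brackets $\{b_k,b_l\}$ of the coordinates on $B$ are periodic in $z$, so they depend only on $b$. There are two cases.

\smallskip
\emph{Case 1: some $\{b_k,b_l\}$ is not identically zero.} Then $\xi=\{b_k,\cdot\}$ defines a non-zero vector field on $B$. Invariance gives
$$
\{b_k,z_u\}\circ T_\gamma-\{b_k,z_u\}=\xi\big(\pi_u(\gamma)\big).
$$
By $(*)$, Proposition \ref{prop periods} applies. Let $\delta$ be the projection of $\xi$. Then \eqref{Hsum} gives $H_\delta u=0$ for all $u$, that is, $H_\delta=0$. It remains to see that $\delta\ne0$ at points where $\xi\neq0$. Suppose that $\delta=0$, and take $u=1$. The polynomial $p$ vanishes at all $g+3$ points $a_i$, so $p=0$. Then $\xi(c_j)=0$ for all $j$, and $\xi=0$.

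\smallskip
\emph{Case 2: all $\{b_k,b_l\}$ vanish.} Then the brackets $\{z_u,b_k\}$ are periodic, so $\xi_u=\{z_u,\cdot\}$ defines a vector field on $B$. The rank of the bracket is at most $g$ plus the rank of the linear map $u\mapsto\xi_u$. So this map is injective at a generic point of $B$, which we now fix. Invariance gives
$$
\{z_u,z_{\tilde u}\}\circ T_\gamma-\{z_u,z_{\tilde u}\}
=\xi_u\big(\pi_{\tilde u}(\gamma)\big)-\xi_{\tilde u}\big(\pi_u(\gamma)\big).
$$
Let $\delta_u$ be the projection of $\xi_u$. By $(*)$ and \eqref{Hsum},
\begin{equation}\label{symmetry}
H_{\delta_u}\tilde u=H_{\delta_{\tilde u}}u\qquad\text{for all }u,\tilde u\in\cU .
\end{equation}
Let $\cU_0$ and $E$ be the kernel and the image of $u\mapsto\delta_u$. The vectors with zero projection span a space of dimension $g-1$ only, so $E\ne0$. By \eqref{symmetry}, for each $\delta\in E$ the matrix $H_\delta$ vanishes on $\cU_0$. It therefore factors through $\cU/\cU_0\simeq E$.

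If $\dim E=1$, this gives ${\rm rank}\,H_\delta\le1$. If $\dim E=2$, the determinant of the induced $2\times2$ matrix is a quadratic form in $\delta\in E$, and it vanishes at some $\delta\ne0$.

\smallskip
In both cases \eqref{rank} holds on an open set, and (b) follows.

\subsection*{Proof of (b) $\Rightarrow$ (c)}

Choose $\delta$, $L$, $q$ over the extension described above. We take $L$ independent of $t$ whenever this is possible, and $L=t-t_0$ otherwise. Restrict everything to a local integral curve of $\delta$, with $\delta=d/ds$ denoted by a dot. The base now has the $g$ coordinates $(s,c_1,\dots,c_{g-1})$. We construct a symplectic form on the part of the phase space over this base, which we call a \emph{leaf}.

\smallskip
\emph{A 2-form on the family of curves.} On the total space of the curves $\Gamma$, set
$$
\vartheta=\frac{c(t)}{w}\,\big(L\,dt+q\,ds\big),\qquad\psi=d\vartheta .
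$$
Near $t=c_j$, the function $c/w$ is holomorphic. Near $t=a_i$, write $t=a_i+\zeta^2$. Then
$$
L\,dt+q\,ds=2L\zeta\,d\zeta+(L\dot a_i+q)\,ds
$$
is divisible by $\zeta$, by \eqref{Abel}. So $\vartheta$ is holomorphic at all finite points. Near $\infty_\pm$, write $\zeta=1/t$, so that $c/w=\pm\zeta^2(1+O(\zeta))$. Let $l_1\in\{0,1\}$ be the coefficient of $t$ in $L$, and $q_2$ the coefficient of $t^2$ in $q$. The form $\vartheta\pm l_1\,d\zeta/\zeta$ is holomorphic, and it restricts to the closed form $\pm q_2\,ds$ on $\zeta=0$. Thus $\psi$ is holomorphic everywhere, and its pull-back to each of the sections $\infty_\pm$ is zero.

Using $(c/w)^2=c/a$, we compute
\begin{equation}\label{psi}
\psi=\frac1w\Big(u_0\,dt\wedge ds+\sum_j\frac{c}{2(t-c_j)}\,(L\,dt+q\,ds)\wedge dc_j\Big),
\end{equation}
where
$$
u_0=\tfrac12\,q\,c'+c\,\Big(q'-\dot L-\tfrac12\sum_ik_i\Big),\qquad k_i=\frac{q+\dot a_iL}{t-a_i}.
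$$
The $k_i$ are polynomials, by \eqref{Abel}. The coefficient of $t^g$ in $u_0$ is
$q_2\big(\tfrac{g-1}{2}+2-\tfrac{g+3}{2}\big)=0$, so $u_0\in\cU$. Put $u_j=Lc/(2(t-c_j))$, and define 1-forms $\beta_k$ on the base by
$$
u_0\,ds+\sum_ju_j\,dc_j=\sum_{k=0}^{g-1}t^k\beta_k .
$$

\emph{Invariance.} On the fibrewise universal cover of the curves, let $\zeta_k=\int_{\infty_-}t^k\,dt/w$. By \eqref{psi}, the closed form $\psi-d\sum_k\zeta_k\beta_k$ annihilates the vectors tangent to the curves. So it is a pull-back from the base. Restricting to the section where the integration starts shows that it is zero. Restricting to the end point of the lift of $\gamma_0$ then gives
\begin{equation}\label{Lagr section}
d\sum_k\pi_{t^k}(\gamma_0)\,\beta_k=0 .
\end{equation}
On the leaf, define the closed 2-form
$$
\Omega=\sum_{m=1}^gp_m^*\psi=d\sum_kz_{t^k}\,\beta_k .
$$
It vanishes on the tori. By \eqref{Lagr section} and Proposition \ref{prop lin}, it is invariant under $F$.

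\smallskip
\emph{Non-degeneracy.} The form $\Omega$ is non-degenerate exactly when the $\beta_k$ are independent, that is, when $u_0,\dots,u_{g-1}$ is a basis of $\cU$.

Suppose first that $L$ is independent of $t$. Then $u_1,\dots,u_{g-1}$ span the polynomials of degree $\le g-2$, and we need $\deg u_0=g-1$. Multiplying $L$ and $q$ by a function $h(\lambda,\mu)$ replaces $u_0$ by $hu_0-\dot hLc$. So either the original choice works, or we take for $h$ one of $\lambda,\mu$ with $\dot h\neq0$.

Now suppose that $L=t-t_0$. Then $u_1,\dots,u_{g-1}$ span the elements of $\cU$ vanishing at $t_0$, and we need $u_0(t_0)\not\equiv0$. We have
$$
u_0(t_0)=\tfrac12q(t_0)\,c'(t_0)+\kappa\,c(t_0),\qquad
\kappa=q'(t_0)+\dot t_0-\tfrac12\sum_ik_i(t_0),
$$
and $\kappa$ does not depend on $c$. If $q(t_0)\not\equiv0$, this is non-zero for generic $c$, because $\deg c\ge1$. Otherwise $q=L\hat q$, and $\dot a_i+\hat q(a_i)=0$ for all $a_i\ne t_0$. Since a constant $L$ was not available, $t_0$ is an eigenvalue, say $a_1$, and $\dot a_1+\hat q(a_1)\ne0$. Then $k_i(t_0)=0$ for $i\ne1$, and $k_1=\hat q+\dot a_1$. Hence $\kappa=\frac12\big(\dot a_1+\hat q(a_1)\big)\ne0$.

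\smallskip
The inverses of the forms $\Omega$ on the leaves make up an invariant Poisson structure of rank $2g$. The tori are Lagrangian, so the integrals are in involution. Finally, \eqref{psi} is symmetric in the $a_i$ and in the $c_j$, and $\Omega$ is symmetric in the $p_m$. So this structure is rational over the chosen extension of $\bbC(\lambda,\mu)$. \qed

\section{Examples}
\label{sect examples}

The first two examples prove Corollary \ref{cor}.
\smallskip

\emph{Example 1: pencils in $\bbP^4$.} Here $g=2$, and \eqref{rank} is the single equation $m_0m_2=m_1^2$. It is quadratic in $\delta\in\bbP^1$, so it always has a solution. This proves (i).
\smallskip

\emph{Example 2: generic diagonal pencils.} Let
$$
Q_\lambda=\sum_i(1-\lambda\alpha_i)X_i^2,\qquad P_\mu=\sum_i(d_i-\mu\rho_i)X_i^2,
$$
with distinct non-zero $d_i$. At $\lambda=\mu=0$ we have $a_i=d_i$, $\partial_\lambda a_i=d_i\alpha_i$ and $\partial_\mu a_i=-\rho_i$. So the two vectors of derivatives are arbitrary. The linear map $(\delta a_i)\mapsto(m_0,\dots,m_g)$ is onto, by the Vandermonde determinant. The condition ${\rm rank}\,H_\delta\le1$ defines the rational normal curve in $\bbP^g$. A generic line misses this curve if $g\ge3$, and a generic point misses it if $g\ge2$. Since the failure of \eqref{rank} at $(0,0)$ is a Zariski open condition on the pencils, this proves (ii) and (iii).
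\smallskip

\emph{Example 3: symplectic maps in every even dimension.} In Example 2, take $P_\infty=X_1^2$. Only $a_1$ depends on $\mu$, so \eqref{Abel} holds with $L=t-a_1$ and $q=0$. Thus $F$ is symplectic and Liouville integrable on each regular $\cX_{\lambda_0}$. For an example in which all eigenvalues move, let $n=2k-1\geq5$ and
$$
Q_{\lambda_0}=2\sum_{i=1}^kX_iY_i,\qquad P_\mu=\sum_{i=1}^k\big(Y_i^2+(d_i-\mu)X_i^2\big),
$$
with distinct $d_i$. The eigenvalues $\pm\sqrt{d_i-\mu}$ all solve $2t\,dt/d\mu+1=0$, so the same conclusion holds.

\section{Proof of Proposition \ref{prop periods}}
\label{sect proof periods}

Represent the cycles by paths that avoid the branch points, and differentiate under the integral sign at fixed $t$, using
$$
\xi\Big(\frac1w\Big)=\frac1{2w}\sum_e\frac{\xi(e)}{t-e}.
$$
The hypothesis says that the differential
$$
\eta=\Big(\frac12\sum_e\frac{\sum_\alpha u_\alpha(t)\,\xi_\alpha(e)}{t-e}-r(t)\Big)\frac{dt}{w}
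$$
has zero integral over every relative cycle. This differential is odd under the hyperelliptic involution. Its only poles are at the branch points; they have order at most two and no residues. Therefore $\eta=dh$, where $h$ is a meromorphic function vanishing at both $\infty_\pm$, with at most simple poles at the branch points and no other poles. The function $h$ is odd, so $h=-p(t)/w$ with a polynomial $p$ of degree $\le g$. Now
$$
dh=\Big(\frac{p(t)}{2}\sum_e\frac1{t-e}-p'(t)\Big)\frac{dt}{w}.
$$
Comparing the poles at $t=e$ of the two expressions in parentheses gives the claim. \qed

\section{Conclusions}
\label{sect conclusions}

The invariant volume form of the 3D QRT maps is the first case of a formula valid for two pencils of quadrics in any dimension. The Poisson structures that accompany it in $\bbP^3$ survive in $\bbP^4$, along the directions $\delta$ given by one quadratic equation, and are generically lost from $\bbP^5$ on.

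Three questions remain open. Theorem \ref{th Poisson} assumes simple eigenvalues, and the degenerate pairs should be examined. It would be useful to classify the linear families of quadrics that satisfy \eqref{Abel}. Finally, we do not know when the Casimir function in $\bbP^4$ can be chosen algebraic.

\appendix
\section{Appendix: Proof of Proposition \ref{prop dense}}

We use a standard Picard--Lefschetz argument. Let $c_1$ vary, and let $e_1,\dots,e_{2g+1}$ be the other branch points. Join $c_1$ to them by arcs that meet only at $c_1$. The preimages $\epsilon_k$ of the arcs form a basis of $H_1(\Gamma\setminus\{\infty_\pm\},\bbQ)$, and $\epsilon_k\cdot\epsilon_l=\pm1$ for $k\ne l$. The intersection pairing makes this space dual to $H=H_1(\Gamma,\{\infty_\pm\};\bbQ)$. When $c_1$ goes around $e_k$, the monodromy on $H$ is
$$
\gamma\mapsto\gamma\pm2(\gamma\cdot\epsilon_k)\,\epsilon_k .
$$

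Let $H'\subset H$ be a non-zero subspace that is stable under a subgroup of finite index of the monodromy group. A non-zero element of $H'$ pairs non-trivially with some $\epsilon_k$. Applying a power of the corresponding transvection gives $\epsilon_k\in H'$, and then $\epsilon_l\in H'$ for all $l$. Thus $H'\supset H_1(\Gamma,\bbQ)$.

Over the algebraic closure of $\bbC(c_1)$, consider the Zariski closure of the subgroup of ${\rm Jac}\,\Gamma$ generated by $[\infty_+-\infty_-]$. Let $\mathcal G$ be its identity component. It extends to a family of abelian subvarieties over a finite cover of a Zariski open part of the $c_1$-line, and it contains a non-zero multiple of $[\infty_+-\infty_-]$. Put
$$
H'=\{\gamma\in H:\ \pi(\gamma)\in{\rm Lie}\,\mathcal G\}.
$$
This space is spanned by $H_1(\mathcal G,\bbQ)$ and one relative cycle with non-zero boundary. It is locally constant on the cover, and $H'\cap H_1(\Gamma,\bbQ)=H_1(\mathcal G,\bbQ)$. By the previous paragraph, $\mathcal G={\rm Jac}\,\Gamma$.

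Zariski density is unaffected by extensions of algebraically closed fields. So the same conclusion holds for every complex value of $c_1$ that is transcendental over $\bbQ(e_1,\dots,e_{2g+1})$. Density passes to the isogenous variety $\bbC^g/\pi(\Lambda)$, where all orbits are translates of each other. \qed

\end{document}
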